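\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\ee{\mathbb{E}}
\def\M{\mathfrak{M}}
\def\L{\mathfrak{L}}
\def\h{\mathfrak{h}}
\def\A{\mathcal{A}}
\def\N{\mathcal{N}}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\braket#1#2{\langle #1,#2\rangle}
\def\ketbra#1#2{|#1\rangle\langle#2|}

\title{Large deviations for homogeneous open quantum\\ random walks without irreducibility}
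\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} We consider homogeneous open quantum random walks with a finite-dimensional internal space, and prove that the position process satisfies a full large deviation principle for every such walk and every initial state. This was known when the auxiliary map is irreducible or, more generally, has a faithful invariant state. The rate function is the minimum of finitely many explicit convex functions, indexed by chains of irreducible blocks of the transition operators. Our bounds hold at every finite time, uniformly in space, up to a bounded displacement and a polynomial factor. We also obtain sample path and process-level principles, and list the rate functions that occur for the internal space $\cc^2$.

\section{Introduction}

An open quantum random walk (OQRW), as introduced by Attal, Petruccione, Sabot and Sinayskiy in \cite{APSS}, describes a particle whose jumps are driven by an internal quantum degree of freedom. A homogeneous walk on a lattice is specified by finitely many operators $L_s$ on the internal space $\h$, one for each kind of jump. The behaviour of its position $X_n$ for large $n$ is governed by the auxiliary map $\L:\sigma\mapsto\sum_s L_s\sigma L_s^*$. In this paper $\h$ is finite-dimensional.

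A central limit theorem for $(X_n)_n$ was proved in \cite{AGS}. Carbone and Pautrat \cite{CP} obtained both a central limit theorem and a large deviation principle for irreducible $\L$, by applying the Perron--Frobenius theorem to a deformation of $\L$ as in \cite{HMO}. Related results for irreducible maps are the Sanov theorem of \cite{vHG} and the non-asymptotic bounds of \cite{HY}. Carbone and Pautrat also observed that the deformed spectral radius need not be differentiable when $\L$ is reducible, so that their argument then yields only an upper bound. The most general results we know of are those of Carbone, Girotti and Melchor Hernandez \cite{CGM}. They remove all assumptions on $\L$ from the central limit theorem, where a mixture of Gaussians appears, and they prove a large deviation principle when $\L$ has a faithful invariant state. In the presence of a transient subspace they obtain upper and lower bounds from the G\"artner--Ellis theorem, but not a large deviation principle.

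Here we settle the general case, in a quantitative form. Write $Y_n=(X_n-X_0)/n$, and let $B^\eps$ be the closed $\eps$-neighbourhood of a set $B$. For every walk and every initial state we give an explicit function $I$ and prove that, for some constant $C$,
\[
\pp(Y_n\in B)\le (n+1)^{C}\,\e^{-n\inf_{B^{C/n}}I},\qquad
\pp(Y_n\in B^{C/n})\ge (n+1)^{-C}\,\e^{-n\inf_{B}I}
\]
for all $n\ge1$ and all $B\subset\rr^d$ (Theorem \ref{theo_main}). The large deviation principle follows at once. These inequalities resolve the position up to a bounded number of lattice sites, and they hold up to the boundary of the domain of $I$. They play the role that the method of types \cite{Csi} plays for independent variables, and to our knowledge they are new even for irreducible $\L$. We also prove a large deviation principle for the whole rescaled path (Theorem \ref{theo_path}).

The same statements describe the outcomes of repeated indirect measurements on a finite quantum system, with perfect or imperfect detection. In that setting a transient subspace corresponds to decaying levels. Such levels do not affect the limiting Gaussians, but a rare record may be produced by staying in them for a time of order $n$.

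For reducible Markov chains it is known that the rate function need not be convex, and that it is determined by the sequences of communicating classes which the chain can visit in succession; see \cite{Din,JW,Dau}. Minima over sectors also appear for quantum systems with strong symmetries \cite{GWSL}, and matrix product measures with positive entries can be reduced to Markov chains \cite{GI}. The difficulty in our case is that different routes through the blocks of the $L_s$ contribute amplitudes, and these may cancel. Indeed, two walks can have the same deformed spectra, and the same moduli of all matrix entries, and yet different rate functions (Example \ref{ex_interference}).

Our proof has two ingredients. The first is the Wedderburn decomposition of the algebra generated by the $L_s$, which tells us which routes survive and lets us isolate one of them. The non-vanishing condition that we use is modelled on the one by which Giambruno and Zaicev \cite{GZ} compute the exponent of an algebra with polynomial identities. For an irreducible family, the resulting gluing inequality is of a well-known type \cite{Feng,CJPS}, and the reduction of growth rates to diagonal blocks is used in \cite{FK}. The second ingredient is the rearrangement of a path into two halves with equal displacement. We borrow this idea from Burago's work on periodic metrics \cite{Bur}; it turns an asymptotic lower bound into one valid at finite times.

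The paper is organized as follows. Section \ref{section_OQRW} fixes the notation. In section \ref{section_chains} we define chains of irreducible blocks and compare the law of the walk with products of weights attached to the blocks. Section \ref{section_blocks} contains the estimates for one block. The main theorems are stated and proved in section \ref{section_ldp}. Section \ref{section_C2} treats the internal space $\cc^2$, and section \ref{section_examples} is devoted to two examples.

\section{Homogeneous open quantum random walks}\label{section_OQRW}

Let $\h$ be a complex Hilbert space of dimension $D<\infty$, let $V\subset\rr^d$ be a lattice, and let $S$ be a finite set. To each $s\in S$ we attach a step $v_s\in V$ and an operator $L_s$ on $\h$, with
\begin{equation}\label{eq_stochastic}
\sum_{s\in S}L_s^*L_s=\id.
\end{equation}
The associated OQRW is the map on trace-class operators on $\h\otimes\ell^2(V)$ given by
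\[
\M(\rho)=\sum_{i\in V}\sum_{s\in S}\big(L_s\otimes\ketbra{i+v_s}{i}\big)\,\rho\,\big(L_s^*\otimes\ketbra{i}{i+v_s}\big),
\]
and its auxiliary map is $\L(\sigma)=\sum_sL_s\sigma L_s^*$. In \cite{CP} one has $S\subset V$ and $v_s=s$. We allow several labels to produce the same step, which covers imperfect measurements, and we do not require the steps to generate $V$.

A \emph{word} is a finite sequence $w=s_1\cdots s_n$ of elements of $S$, possibly empty. We write
\[
|w|=n,\qquad L_w=L_{s_n}\cdots L_{s_1},\qquad v(w)=v_{s_1}+\dots+v_{s_n},\qquad \zeta(w)=\big(|w|,v(w)\big).
\]
Thus $\zeta(w)\in\rr^{1+d}$ is the displacement of $w$ in time and space. Since it only depends on the number of occurrences of each letter,
\begin{equation}\label{eq_types}
\zeta\mbox{ takes at most }(n+1)^{|S|}\mbox{ values on the words of length at most }n.
\end{equation}

Fix an initial state $\rho=\sum_i\rho(i)\otimes\ketbra ii$. The quantum trajectory consists of a starting point $X_0$ and a sequence of labels $\omega=(\omega_1,\omega_2,\ldots)$ with law
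\[
\pp(X_0=i,\ \omega_1\cdots\omega_n=w)=\tr\big(L_w\,\rho(i)\,L_w^*\big),\qquad |w|=n.
\]
These formulas are consistent by \eqref{eq_stochastic}. The position at time $n$ is $X_n=X_0+v(\omega_1\cdots\omega_n)$. With $\bar\rho=\sum_i\rho(i)$ and $\xi=\bar\rho^{1/2}$, the probability that $\omega$ begins with $w$ is
\begin{equation}\label{eq_mu}
\mu(w)=\|L_w\,\xi\|^2.
\end{equation}

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, which is submultiplicative. Vectors are measured in the Euclidean norm $|\cdot|$, and $\ell=\max_s|v_s|$. The letter $C$ denotes positive constants whose value may change from one occurrence to the next. They may depend on the walk, on $\bar\rho$, and on a chain (Definition \ref{defi_chain}) when one has been fixed. They never depend on times, words, points or sets.

\section{Reducibility and chains: general results}\label{section_chains}

The results of this section do not use \eqref{eq_stochastic}. They hold for any finite family $(L_s)_{s\in S}$ of operators on $\h$ and any operator $\xi$, with $\mu$ defined by \eqref{eq_mu}.

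Let $\A$ be the unital algebra spanned by the $L_w$. We fix a finite set $G$ of words such that the $L_g$, $g\in G$, span $\A$. A subspace of $\h$ is called invariant if it is invariant under all the $L_s$. In a basis adapted to a maximal flag of invariant subspaces, the elements of $\A$ are block upper triangular, and each diagonal block is an irreducible representation of $\A$. We group the equivalent representations into \emph{classes} $j$, and choose in each class a representative $b\mapsto b^{(j)}$, acting on $\cc^{D_j}$. By the Jordan--H\"older theorem the classes do not depend on the flag. A class is \emph{null} if $L_s^{(j)}=0$ for all $s$. There is at most one null class, and it has dimension one.

Let $\N$ be the set of $b\in\A$ such that $b^{(j)}=0$ for all $j$. It is a two-sided ideal made of strictly upper triangular matrices, so that $\N^D=\{0\}$. We put $\N^0=\A$. The next proposition combines the theorems of Burnside and Frobenius--Schur with Wedderburn's principal theorem; see \cite[\S27 and \S72]{CR}.

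\begin{prop}\label{prop_Wedderburn}
There exist elements $E^j_{\alpha\beta}$ of $\A$, $1\le\alpha,\beta\le D_j$, such that
\begin{itemize}
\item $(E^j_{\alpha\beta})^{(k)}$ is the matrix unit of index $(\alpha,\beta)$ if $k=j$, and is zero otherwise;
\item $E^j_{\alpha\beta}E^k_{\alpha'\beta'}=\delta_{jk}\,\delta_{\beta\alpha'}\,E^j_{\alpha\beta'}$;
\item the idempotents $P_j=\sum_\alpha E^j_{\alpha\alpha}$ add up to $\id$.
\end{itemize}
\end{prop}

The $P_j$ are in general not self-adjoint. If we put
\[
\iota_j(b)=\sum_{\alpha,\beta}b^{(j)}_{\alpha\beta}\,E^j_{\alpha\beta},\qquad \iota(b)=\sum_j\iota_j(b),
\]
then $\iota$ is a unital homomorphism of $\A$ into itself, and $b-\iota(b)\in\N$ for all $b\in\A$.

\begin{defi}\label{defi_chain}
A chain is a sequence $c=(j_1,\ldots,j_r)$ of non-null classes, $r\ge1$, such that
\[
\A\,P_{j_r}\,\A\,P_{j_{r-1}}\cdots\A\,P_{j_1}\,\A\,\xi\neq\{0\}.
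\]
\end{defi}

The second point below shows that this notion does not depend on the choice of the $P_j$, and that it depends on $\xi$ only through the smallest invariant subspace $\h_\xi$ containing the range of $\xi$.

\begin{lemma}\label{lemma_chains}
\begin{enumerate}
\item A non-empty sequence obtained from a chain by deleting entries, or by repeating entries in place, is a chain. A chain whose consecutive entries are distinct has length at most $D$.
\item If $W$ is invariant, there is a smallest invariant subspace $T_j(W)\subset W$ such that $W/T_j(W)$ has no block of class $j$. A sequence $(j_1,\ldots,j_r)$ of non-null classes is a chain if and only if $T_{j_r}\circ\dots\circ T_{j_1}(\h_\xi)\neq\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from $\A P_j\A\subset\A$, from $P_j\in P_j\A P_j$, and from the inclusion $P_j\A P_k\subset\N$ for $j\ne k$. For the second, let $W'\subset W$ be invariant. On $W/W'$, the element $P_j$ acts as an idempotent whose trace is $D_j$ times the number of blocks of class $j$. So there is no such block if and only if $P_jW\subset W'$. Hence $T_j(W)$ is the linear span of $\A P_jW$, and the criterion follows.
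\end{proof}

\begin{remark}
A finite Markov chain with transition matrix $(p_{ab})$ corresponds to the operators $L_{(a,b)}=\sqrt{p_{ab}}\,\ketbra ba$. The non-null classes are then the communicating classes containing a cycle, and a chain is a sequence of such classes that can be visited in that order.
\end{remark}

The next two lemmas compare $\mu$, from above and from below, with products of weights of irreducible blocks along chains.

\begin{lemma}[Cutting]\label{lemma_cut}
There exists $C$ such that, for every word $w$ of length $n\ge D$,
\[
\mu(w)\le C\,n^{D-1}\sum_{(j_1,\ldots,j_r)}\ \sum_{w=g_0w_1g_1\cdots w_rg_r}\ \prod_{k=1}^r\big\|L^{(j_k)}_{w_k}\big\|^2 .
\]
The first sum runs over the chains of length $r\le D$, and the second over the factorizations of $w$ into words such that $|g_0|+\dots+|g_r|<D$.
\end{lemma}

\begin{proof}
Write $L_s=\iota(L_s)+N_s$ with $N_s\in\N$, and expand the product $L_w$. The terms with $D$ or more factors in $\N$ vanish. Each remaining term corresponds to a factorization $w=u_0s_1u_1\cdots s_qu_q$, where $q<D$, the $s_k$ are letters and the $u_k$ are words. Using $\iota=\sum_j\iota_j$, we see that $L_w\xi$ is a sum of at most $Cn^{D-1}$ terms
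\[
\iota_{i_q}(L_{u_q})\,N_{s_q}\cdots\iota_{i_1}(L_{u_1})\,N_{s_1}\,\iota_{i_0}(L_{u_0})\,\xi .
\]
Consider a non-zero term. If $i_k$ is null, then $u_k$ is empty. Since $n>q$, at least one $i_k$ is therefore non-null. Let $j_1,\ldots,j_r$ be the non-null entries of $(i_0,\ldots,i_q)$, and $w_1,\ldots,w_r$ the corresponding words $u_k$. Since $\iota_j(b)=\iota_j(b)P_j$, the sequence $(j_1,\ldots,j_r)$ is a chain. The letters $s_k$ form the words $g_0,\ldots,g_r$ of a factorization as in the statement, and the term is determined by this chain and this factorization. Its norm is at most $C\prod_k\|L^{(j_k)}_{w_k}\|$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Gluing]\label{lemma_glue}
Let $(j_1,\ldots,j_r)$ be a chain. There exists $C$ such that, for all words $w_1,\ldots,w_r$,
\[
\prod_{k=1}^r\big\|L^{(j_k)}_{w_k}\big\|^2\le C\sum_{g_0,\ldots,g_r\in G}\mu(g_0w_1g_1\cdots w_rg_r).
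\]
\end{lemma}

\begin{proof}
Consider the non-zero products
\begin{equation}\label{eq_maximal}
a_r\,P_{j_r}\,a_{r-1}\cdots a_1\,P_{j_1}\,a_0\,\xi\qquad\mbox{with }a_k\in\N^{m_k},\quad m_k\ge0.
\end{equation}
There is one with all $m_k=0$, by the definition of a chain, and we always have $m_0+\dots+m_r<D$. Fix $a_k$ and $m_k$ for which this sum is maximal. Expanding each $P_{j_k}$, we find indices $\gamma_1,\ldots,\gamma_r$ such that
\[
\eta=a_r\,E^{j_r}_{\gamma_r\gamma_r}\,a_{r-1}\cdots a_1\,E^{j_1}_{\gamma_1\gamma_1}\,a_0\,\xi\neq0 .
\]
For any indices $\alpha_k,\beta_k\le D_{j_k}$, Proposition \ref{prop_Wedderburn} gives
\[
b_k:=E^{j_k}_{\gamma_k\alpha_k}\,L_{w_k}\,E^{j_k}_{\beta_k\gamma_k}
=\Big(\big(L^{(j_k)}_{w_k}\big)_{\alpha_k\beta_k}\,E^{j_k}_{\gamma_k\gamma_k}+y_k\Big)P_{j_k}
\qquad\mbox{with }y_k\in\N .
\]
Insert this in $a_rb_ra_{r-1}\cdots a_1b_1a_0\xi$ and expand. A term containing some $y_k$ is of the form \eqref{eq_maximal} with a larger sum of exponents, because $a_ky_k\in\N^{m_k+1}$. It vanishes by maximality. Therefore
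\begin{equation}\label{eq_exact}
a_r\,b_r\,a_{r-1}\cdots a_1\,b_1\,a_0\,\xi=\Big(\prod_{k=1}^r\big(L^{(j_k)}_{w_k}\big)_{\alpha_k\beta_k}\Big)\,\eta .
\end{equation}
The left-hand side has the form $a'_rL_{w_r}a'_{r-1}\cdots a'_1L_{w_1}a'_0\xi$, where the $a'_k\in\A$ depend on the indices $\alpha,\beta$ but not on the words. Write each $a'_k$ as a linear combination of the $L_g$, $g\in G$. By the Cauchy--Schwarz inequality, the squared norm of \eqref{eq_exact} is at most $C\sum_{g_0,\ldots,g_r}\mu(g_0w_1\cdots w_rg_r)$. It remains to divide by $\|\eta\|^2$ and to sum over the $\alpha_k$ and $\beta_k$.
\end{proof}

\begin{remark}\label{remark_glue}
The $L^{(j)}_g$, $g\in G$, span all $D_j\times D_j$ matrices. If $j$ is non-null, we can apply Lemma \ref{lemma_glue} to the family $(L^{(j)}_s)_s$, with $\xi=\id$ and the chain $(j,\ldots,j)$. For each fixed $r$ this gives
\[
\prod_{k=1}^r\big\|L^{(j)}_{w_k}\big\|^2\le C\sum_{g_0,\ldots,g_r\in G}\big\|L^{(j)}_{g_0w_1g_1\cdots w_rg_r}\big\|^2 .
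\]
\end{remark}

\section{Local estimates for an irreducible block}\label{section_blocks}

From now on we assume \eqref{eq_stochastic} again. In this section $j$ is a fixed non-null class. For $u,x\in\rr^d$ we define
\[
\L_{j,u}(\sigma)=\sum_{s\in S}\e^{\braket u{v_s}}L_s^{(j)}\sigma L_s^{(j)*},\qquad
\Lambda_j(u)=\log r(\L_{j,u}),
\]
where $r(\cdot)$ is the spectral radius, and
\[
I_j(x)=\sup_{u\in\rr^d}\big(\braket ux-\Lambda_j(u)\big).
\]
These functions do not depend on the representative of the class. We first record what the argument of \cite{CP} gives for one block.

\begin{lemma}\label{lemma_GE}
The function $\Lambda_j$ is finite, convex and analytic, and $I_j\ge-\Lambda_j(0)\ge0$. For every open set $O\subset\rr^d$,
\begin{equation}\label{eq_GE}
\liminf_{n\to\infty}\frac1n\log\sum_{|w|=n,\ v(w)/n\in O}\big\|L^{(j)}_w\big\|^2\ge-\inf_OI_j .
\end{equation}
\end{lemma}

\begin{proof}
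The map $\L_{j,u}$ is non-zero and completely positive, and its Kraus operators have no non-trivial common invariant subspace. The spectral radius of such a map is positive and is an algebraically simple eigenvalue (see \cite{EHK} and \cite[section 5]{CP}). Hence $\Lambda_j$ is finite and analytic. The norm of the positive map $\L_{j,u}^n$ is comparable to $\tr\,\L^n_{j,u}(\id)$, so Gelfand's formula gives
\[
\Lambda_j(u)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\e^{\braket u{v(w)}}\big\|L^{(j)}_w\big\|^2 .
\]
This shows convexity. It also shows $\Lambda_j(0)\le0$, since $\|L_w^{(j)}\|\le C\|L_w\|$ and $\sum_{|w|=n}\|L_w\|^2=D$. Finally, consider the probability measure on words of length $n$ proportional to $\|L_w^{(j)}\|^2$. The limiting logarithmic moment generating function of $v(w)$ is $\Lambda_j-\Lambda_j(0)$, which is finite and differentiable everywhere. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies, and multiplying by the normalizing constant gives \eqref{eq_GE}.
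\end{proof}

The linear map $\sigma\mapsto b\,\sigma\,b^*$ has trace $|\tr\,b|^2$. Consequently
\[
\theta_n(u)=\sum_{|w|=n}\e^{\braket u{v(w)}}\,\big|\tr\,L_w^{(j)}\big|^2
\]
is the sum of the $n$-th powers of the $D_j^2$ eigenvalues of $\L_{j,u}$, and
\begin{equation}\label{eq_trace}
\theta_n(u)\le D_j^2\,\e^{n\Lambda_j(u)}\qquad\mbox{for all }n\ge0,\ u\in\rr^d .
\end{equation}
The absence of any $u$-dependent constant in \eqref{eq_trace} is what makes our upper bounds uniform.

\begin{lemma}\label{lemma_polytope}
The function $I_j$ is bounded on the non-empty polytope
\[
K_j=\mathrm{conv}\big\{v(w)/|w|\ :\ 1\le|w|\le D_j^2,\ \tr\,L_w^{(j)}\neq0\big\},
\]
and is equal to $+\infty$ outside $K_j$.
\end{lemma}

\begin{proof}
By Newton's identities, the first $m$ power sums of $m$ complex numbers vanish only if all these numbers vanish. By homogeneity and compactness, it follows that $\max_i|\lambda_i|\le C_m\max_{1\le n\le m}|\sum_i\lambda_i^n|^{1/n}$ for all $\lambda\in\cc^m$. Thus
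\[
\e^{\Lambda_j(u)}\le C\max_{1\le n\le D_j^2}\theta_n(u)^{1/n}.
\]
Together with \eqref{eq_trace}, this shows that $K_j$ is non-empty and that $\Lambda_j(u)-\max_{y\in K_j}\braket uy$ is bounded on $\rr^d$. The claim follows by taking Legendre transforms.
\end{proof}

It is convenient to extend $I_j$ to time and space. For $z=(t,x)\in\rr^{1+d}$, put
\[
H_j(z)=\sup_{u\in\rr^d}\big(\braket ux-t\Lambda_j(u)\big)\quad\mbox{if }t\ge0,\qquad H_j(z)=+\infty\quad\mbox{if }t<0.
\]
Then $H_j(t,x)=t\,I_j(x/t)$ for $t>0$, and $H_j(0,0)=0$. The function $H_j$ is non-negative, convex, lower semicontinuous and positively homogeneous, and it is infinite unless $|x|\le\ell t$. We will compare $\e^{-H_j}$ with
\[
Z_j(z,R)=\sum_{w\,:\,|\zeta(w)-z|\le R}\big\|L_w^{(j)}\big\|^2,\qquad R\ge0.
\]

We need the theorem of Hobby and Rice \cite{HR}: if $\phi:[0,n]\to\rr^m$ is integrable, there exist $0=\tau_0\le\tau_1\le\dots\le\tau_{m+1}=n$ such that $\sum_{k=1}^{m+1}(-1)^k\int_{\tau_{k-1}}^{\tau_k}\phi=0$.

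\begin{lemma}[Halving]\label{lemma_halving}
There exists $C_1>0$ such that, for all $z=(t,x)$ with $t\ge0$ and all $R\ge0$,
\[
Z_j(2z,2R)\le(t+R+2)^{C_1}\,Z_j(z,R+C_1)^2 .
\]
\end{lemma}

\begin{proof}
Let $w=s_1\cdots s_n$ satisfy $|\zeta(w)-2z|\le2R$, and put $q=d+1$. Apply the Hobby--Rice theorem to the function equal to $\zeta(s_k)$ on $(k-1,k]$, and round the points $\tau_k$ down to integers. Adding empty words if necessary, we obtain a factorization $w=w_1\cdots w_{2q}$ such that both $\sum_{k\text{ odd}}\zeta(w_k)$ and $\sum_{k\text{ even}}\zeta(w_k)$ are within distance $2q(1+\ell)$ of $\zeta(w)/2$. Choose one such factorization for each $w$. The factorization determines $w$, and $\|L^{(j)}_w\|\le\prod_k\|L^{(j)}_{w_k}\|$. Separating the odd and even factors, we get
\[
Z_j(2z,2R)\le\Big(\sum_{(w_1,\ldots,w_q)}\ \prod_{k=1}^q\big\|L^{(j)}_{w_k}\big\|^2\Big)^2,
\]
where the sum runs over the $q$-tuples with $|\sum_k\zeta(w_k)-z|\le R+2q(1+\ell)$.

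Now apply Remark \ref{remark_glue} to each product. Every glued word $w'=g_0w_1\cdots w_qg_q$ satisfies $|\zeta(w')-z|\le R+C$. In particular $|w'|\le t+R+C$, so that $w'$ is obtained in at most $(t+R+C+1)^{2q}$ ways. The sum in parentheses is therefore at most $C(t+R+2)^{2q}Z_j(z,R+C)$.
\end{proof}

\begin{prop}\label{prop_local}
There exists $C$ such that, for all $z=(t,x)$ with $t\ge0$ and all $R\ge0$,
\begin{align}
Z_j(z,R)&\le(t+R+2)^C\exp\Big(-\min_{|z'-z|\le R+C}H_j(z')\Big),\label{eq_localup}\\
Z_j(z,C)&\ge(t+2)^{-C}\exp\big(-H_j(z)\big).\label{eq_locallow}
\end{align}
\end{prop}

\begin{proof}
Since the $L_g^{(j)}$ span all matrices, $\|L_w^{(j)}\|^2\le C\sum_{g\in G}|\tr\,L^{(j)}_{wg}|^2$ for every word $w$. Hence
\[
Z_j(z,R)\le C\sum_{w\,:\,|\zeta(w)-z|\le R+C}\big|\tr\,L^{(j)}_w\big|^2 .
\]
For each value $z'=(n,x')$ of $\zeta$, inequality \eqref{eq_trace} gives
\[
\sum_{w\,:\,\zeta(w)=z'}\big|\tr\,L^{(j)}_w\big|^2\le\inf_u\e^{-\braket u{x'}}\theta_n(u)\le D_j^2\,\e^{-H_j(z')}.
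\]
Summing over $z'$ and using \eqref{eq_types} proves \eqref{eq_localup}.

For \eqref{eq_locallow} we may assume $H_j(z)<\infty$. If $t=0$ then $z=0$, and the empty word gives the result. Let $t>0$, and put
\[
R_k=2^k+2C_1,\qquad A_k=2^{-k}\log Z_j(2^kz,R_k)\in[-\infty,\infty),\qquad k\ge0 .
\]
Since $R_{k+1}/2+C_1=R_k$, Lemma \ref{lemma_halving} applied to $2^kz$ and $R_{k+1}/2$ gives
\[
A_{k+1}\le A_k+2^{-k-1}\,C_1\log\big(2^k(t+C_1+3)\big).
\]
Summing these inequalities, we obtain
\begin{equation}\label{eq_dyadic}
A_k\le A_0+C_1\log\big(2(t+C_1+3)\big)\qquad\mbox{for all }k .
\end{equation}
Now keep $z$ fixed and let $k\to\infty$. If $|w|=n_k:=\lfloor2^kt\rfloor$ and $|v(w)/n_k-x/t|<1/(2t)$, then
\[
|\zeta(w)-2^kz|\le1+|x|/t+2^{k-1}\le R_k
\]
for large $k$. By \eqref{eq_GE}, $\liminf_kA_k\ge-t\,I_j(x/t)=-H_j(z)$. Combined with \eqref{eq_dyadic}, this gives
\[
\log Z_j(z,1+2C_1)=A_0\ge-H_j(z)-C_1\log\big(2(t+C_1+3)\big),
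\]
which implies \eqref{eq_locallow}.
\end{proof}

\section{Large deviations}\label{section_ldp}

We return to the walk, with chains defined by $\xi=\bar\rho^{1/2}$. Chains exist, by Lemma \ref{lemma_cut} and the identity $\sum_{|w|=D}\mu(w)=1$. For a chain $c=(j_1,\ldots,j_r)$ we define
\begin{equation}\label{eq_rate}
I_c(x)=\sup_{u\in\rr^d}\Big(\braket ux-\max_{1\le k\le r}\Lambda_{j_k}(u)\Big),\qquad\mbox{and we put}\quad I=\min_cI_c .
\end{equation}
The function $I_c$ depends only on the set of entries of $c$. By Lemma \ref{lemma_chains}, the minimum can be restricted to the finitely many chains of length at most $D$. The next lemma says that $I_c(x)$ is the cheapest way of sharing the time and the displacement among the blocks of $c$.

\begin{lemma}\label{lemma_rate}
For every chain $c=(j_1,\ldots,j_r)$ and every $x\in\rr^d$,
\begin{equation}\label{eq_infconv}
I_c(x)=\min\Big\{\sum_{k=1}^rH_{j_k}(z_k)\ :\ z_1+\dots+z_r=(1,x)\Big\}.
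\end{equation}
The function $I$ is non-negative and lower semicontinuous. It is bounded on the union over all chains of the polytopes $\mathrm{conv}(K_{j_1}\cup\dots\cup K_{j_r})$, and it is infinite elsewhere.
\end{lemma}

\begin{proof}
The sum in \eqref{eq_infconv} is infinite unless every $z_k=(t_k,x_k)$ satisfies $0\le t_k\le1$ and $|x_k|\le\ell t_k$. By compactness the minimum is attained and is lower semicontinuous in $x$. It is also convex and non-negative. Its Legendre transform at $u$ is
\[
\sup_{t_k\ge0,\ \sum t_k=1}\ \sum_k\sup_{x_k}\big(\braket u{x_k}-H_{j_k}(t_k,x_k)\big)=\sup_{t_k\ge0,\ \sum t_k=1}\ \sum_kt_k\Lambda_{j_k}(u)=\max_k\Lambda_{j_k}(u).
\]
The Fenchel--Moreau theorem gives \eqref{eq_infconv}. The other claims follow from \eqref{eq_infconv} and Lemma \ref{lemma_polytope}.
\end{proof}

All our lower bounds come from the following estimate.

\begin{lemma}\label{lemma_follow}
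Let $(j_1,\ldots,j_r)$ be a chain. There exists $C$ such that, for all $n\ge1$ and all $z_k=(t_k,x_k)$ with $t_k\ge0$ and $t_1+\dots+t_r=n$, the event
\begin{equation}\label{eq_event}
\big|X_{\lfloor t_1+\dots+t_k\rfloor}-X_0-(x_1+\dots+x_k)\big|\le C\qquad\mbox{for }k=1,\ldots,r
\end{equation}
has probability at least $(n+1)^{-C}\exp\big(-\sum_kH_{j_k}(z_k)\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq_locallow} and Lemma \ref{lemma_glue},
\[
(n+1)^{-C}\,\e^{-\sum_kH_{j_k}(z_k)}\le\prod_kZ_{j_k}(z_k,C)\le C\sum_{g_0,\ldots,g_r\in G}\ \sum_{w_1,\ldots,w_r}\mu(g_0w_1\cdots w_rg_r),
\]
where each $w_k$ ranges over the words with $|\zeta(w_k)-z_k|\le C$. Suppose that $\omega$ begins with one of the words $g_0w_1\cdots w_rg_r$. Then $\zeta(g_0w_1\cdots g_{k-1}w_k)$ is within a bounded distance of $z_1+\dots+z_k$ for each $k$. Since the steps are bounded, \eqref{eq_event} holds with a suitable constant, however $\omega$ continues.

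The tuple of lengths $(|g_0|,|w_1|,\ldots,|w_r|,|g_r|)$ takes a bounded number of values. For each value, the words in the sum are distinct and have the same length, so they define disjoint events. The double sum is thus at most a constant times the probability of \eqref{eq_event}.
\end{proof}

Recall that $Y_n=(X_n-X_0)/n$ and $B^\eps=\{y:\mathrm{dist}(y,B)\le\eps\}$. Our main result is the following.

\begin{theo}\label{theo_main}
Consider any homogeneous OQRW with finite-dimensional internal space and any initial state, and let $I$ be given by \eqref{eq_rate}. There exists $C$ such that, for all $n\ge1$ and all $B\subset\rr^d$,
\begin{align}
\pp(Y_n\in B)&\le(n+1)^{C}\exp\Big(-n\inf_{B^{C/n}}I\Big),\label{eq_upper}\\
\pp(Y_n\in B^{C/n})&\ge(n+1)^{-C}\exp\Big(-n\inf_{B}I\Big).\label{eq_lower}
\end{align}
In particular, $(Y_n)_n$ satisfies a large deviation principle with good rate function $I$: for every open set $O$ and every closed set $F$,
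\[
\liminf_{n\to\infty}\frac1n\log\pp(Y_n\in O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\pp(Y_n\in F)\le-\inf_FI .
\]
\end{theo}

\begin{remark}
If $X_0$ is bounded, the theorem also holds for $X_n/n$, with a larger constant. If $X_0$ has exponential moments of all orders, then $X_n/n$ and $Y_n$ are exponentially equivalent and obey the same large deviation principle.
\end{remark}

\begin{remark}
If $\L$ is irreducible, there is only one class, and the last assertion is the large deviation theorem of \cite{CP}. If $\L$ has a faithful invariant state, then $\h$ is a direct sum of minimal invariant subspaces \cite{BN}. In that case $\N=\{0\}$, all chains are constant, and $I$ is the minimum of the $I_j$ over the classes occurring in $\h_\xi$. This is the case in which the large deviation principle is proved in \cite{CGM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo_main}]
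We start with \eqref{eq_lower}. Let $y\in B$. By Lemma \ref{lemma_rate} and homogeneity, there are a chain of length $r\le D$ and points $z_1,\ldots,z_r$ with non-negative time components and sum $(n,ny)$, such that $\sum_kH_{j_k}(z_k)=nI(y)$. Lemma \ref{lemma_follow} gives
\[
\pp\big(|Y_n-y|\le C/n\big)\ge(n+1)^{-C}\,\e^{-nI(y)}.
\]
The constant does not depend on $y$, because only finitely many chains are involved. Taking the supremum over $y\in B$ gives \eqref{eq_lower}.

By \eqref{eq_types}, it suffices to prove \eqref{eq_upper} for $B=\{x/n\}$ with $|x|\le\ell n$. We may also assume that $n$ exceeds any given constant. Indeed, $I$ is finite at some point of the ball of radius $\ell$, so that finitely many values of $n$ can be accommodated by increasing $C$.

Sum the inequality of Lemma \ref{lemma_cut} over the words with $\zeta(w)=(n,x)$, and group the terms according to the chain, the words $g_k$ and the values $z_k=\zeta(w_k)$. By \eqref{eq_types} there are at most $(n+1)^C$ groups. Keeping the largest one, we get
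\[
\pp(X_n-X_0=x)\le(n+1)^C\prod_{k=1}^rZ_{j_k}(z_k,0)
\]
for some chain of length $r\le D$ and some $z_k$, with time components in $[0,n]$, such that $|\sum_kz_k-(n,x)|\le C$. By \eqref{eq_localup}, the right-hand side is at most
\[
(n+1)^C\exp\Big(-\sum_kH_{j_k}(z'_k)\Big)
\]
for some points $z'_k$ whose sum $(t,x')$ is within distance $C$ of $(n,x)$. As $n$ is large, we have $t>0$. Put $y=x'/t$. By \eqref{eq_infconv} and homogeneity, $\sum_kH_{j_k}(z'_k)\ge t\,I(y)$. If $I(y)=\infty$, the probability is zero. Otherwise Lemma \ref{lemma_rate} gives $|y|\le\ell$ and $I(y)\le C$, so that
\[
|ny-x|\le|n-t|\,\ell+|x'-x|\le C\qquad\mbox{and}\qquad t\,I(y)\ge n\,I(y)-C .
\]
This proves \eqref{eq_upper}.

The level sets of $I$ are compact by Lemma \ref{lemma_rate}. For closed $F$ we therefore have $\inf_{F^\eps}I\to\inf_FI$ as $\eps\to0$, and \eqref{eq_upper} gives the large deviation upper bound. The lower bound follows from \eqref{eq_lower} with $B=\{y\}$, for $y\in O$.
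\end{proof}

\begin{remark}
The corrections in the theorem cannot be dispensed with. The simple random walk shows that a polynomial factor is needed in \eqref{eq_lower}. The enlargement of $B$ is needed in both inequalities: for steps $\pm1$, $L_+=\ketbra{e_1}{e_1}$, $L_-=\ketbra{e_1}{e_2}$ and $\bar\rho=\ketbra{e_2}{e_2}$, we have $Y_n=1-2/n$ almost surely, whereas $I$ is finite only at $1$. Finite dimension is needed too. On $\h=\ell^2(\nn)$, suitable partial shifts $L_\pm$ make the walk follow any prescribed sequence of steps, and if the deterministic sequence $Y_n$ does not converge there is no large deviation principle.
\end{remark}

\paragraph{Sample paths and empirical processes}

The rate function $I$ does not see the order of the entries of a chain, but the path of the walker does. Let $\mathcal F$ be the set of $\ell$-Lipschitz functions $f:[0,1]\to\rr^d$ with $f(0)=0$. It is compact for the uniform norm. Let $F_n\in\mathcal F$ be the piecewise affine function with $F_n(k/n)=(X_k-X_0)/n$ for $0\le k\le n$.

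\begin{theo}\label{theo_path}
For any homogeneous OQRW with finite-dimensional internal space and any initial state, $(F_n)_n$ satisfies a large deviation principle in $\mathcal F$ with good rate function
\[
\mathcal I(f)=\inf\ \sum_{k=1}^r\int_{t_{k-1}}^{t_k}I_{j_k}\big(f'(t)\big)\,\d t ,
\]
where the infimum is over all chains $(j_1,\ldots,j_r)$ and all times $0=t_0\le t_1\le\dots\le t_r=1$.
\end{theo}

\begin{proof}
Put
\[
\underline s(f)=\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log\pp\big(\|F_n-f\|_\infty<\eps\big),
\]
and define $\overline s(f)$ in the same way with $\limsup$. By \cite[Theorem 4.1.11]{DZ} and the compactness of $\mathcal F$, it is enough to show that $\overline s(f)\le-\mathcal I(f)\le\underline s(f)$ for every $f\in\mathcal F$.

\emph{Lower bound.} Fix a chain, times $t_k$, and $\delta>0$. Take a subdivision $0=\tau_0<\dots<\tau_q=1$ of mesh at most $\delta$ that contains all the $t_k$, and put $i_m=j_k$ when $[\tau_{m-1},\tau_m]\subset[t_{k-1},t_k]$. By Lemma \ref{lemma_chains}, $(i_1,\ldots,i_q)$ is a chain. Let $z_m$ be the increment of $t\mapsto(t,f(t))$ over $[\tau_{m-1},\tau_m]$. Jensen's inequality gives
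\[
\sum_mH_{i_m}(z_m)\le\Sigma:=\sum_k\int_{t_{k-1}}^{t_k}I_{j_k}(f').
\]
Apply Lemma \ref{lemma_follow} to the points $nz_m$. With probability at least $(n+1)^{-C}\e^{-n\Sigma}$, we have $|F_n(\tau_m)-f(\tau_m)|\le C/n$ for all $m$, and hence $\|F_n-f\|_\infty\le2\ell\delta+C/n$. Here $C$ depends on the subdivision but not on $n$. As $\delta$ is arbitrary, $\underline s(f)\ge-\Sigma$, and so $\underline s(f)\ge-\mathcal I(f)$.

\emph{Upper bound.} We may assume $\overline s(f)>-\infty$. Along some sequence of integers $n\to\infty$ there are $\eps_n\to0$ such that
\[
\pp\big(\|F_n-f\|_\infty<\eps_n\big)\ge\e^{n\overline s(f)-o(n)}.
\]
Sum the inequality of Lemma \ref{lemma_cut} over the words of length $n$ that realize this event. There are polynomially many choices for the chain, the words $g_k$ and the lengths $|w_k|$, and for each $n$ we keep the choice with the largest contribution. After passing to a subsequence, the chain $(j_1,\ldots,j_r)$ does not depend on $n$, and $(|w_1|+\dots+|w_k|)/n$ converges to some $t_k$, with $0=t_0\le\dots\le t_r=1$.

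Fix $q\ge1$, and cut each $w_k$ into $q$ factors $w_{k,m}$ of prescribed lengths differing by at most one. Let $z_{k,m}$ be the increment of $t\mapsto(t,f(t))$ over the $m$-th of the $q$ equal parts of $[t_{k-1},t_k]$. There are $\delta_n\to0$ such that all the words under consideration satisfy $|\zeta(w_{k,m})-nz_{k,m}|\le n\delta_n$. By submultiplicativity,
\[
\e^{n\overline s(f)-o(n)}\le\prod_{k,m}Z_{j_k}(nz_{k,m},n\delta_n).
\]
Now use \eqref{eq_localup}, together with the homogeneity and lower semicontinuity of the $H_j$, to get
\[
-\overline s(f)\ge\sum_{k,m}H_{j_k}(z_{k,m})=\sum_k\int_{t_{k-1}}^{t_k}I_{j_k}(f_q'),
\]
where $f_q$ is the piecewise affine interpolation of $f$ on this subdivision. As $q\to\infty$, $f'_q\to f'$ almost everywhere. The $I_j$ are non-negative and lower semicontinuous, so Fatou's lemma gives $-\overline s(f)\ge\mathcal I(f)$.
\end{proof}

Since Theorem \ref{theo_main} needs no irreducibility, we are free to add a memory to the walk. This removes the ergodicity assumptions from the Sanov theorem of \cite{vHG}.

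\begin{coro}\label{coro_level3}
For any initial state and any $m\ge1$, the empirical measures $\frac1n\sum_{k=1}^n\delta_{(\omega_k,\ldots,\omega_{k+m-1})}$ on $S^m$ satisfy \eqref{eq_upper} and \eqref{eq_lower} in place of $Y_n$, with a rate function $I^{(m)}$ of the form \eqref{eq_rate}. The empirical processes $\frac1n\sum_{k=1}^n\delta_{(\omega_k,\omega_{k+1},\ldots)}$ satisfy a large deviation principle for the weak topology, with good rate function $\nu\mapsto\sup_mI^{(m)}(\nu_m)$, where $\nu_m$ is the marginal of $\nu$ on $S^m$.
\end{coro}

\begin{proof}
For $b\in S^m$ and $s\in S$, let $b'$ be the word $bs$ with its first letter removed. Consider the walk on $\zz^{S^m}$ with internal space $\h\otimes\cc^{S^m}$ and labels $(b,s)$, whose operators are $L_s\otimes\ketbra{b'}b$ and whose steps are the basis vectors of index $b'$. It satisfies \eqref{eq_stochastic}. If it starts from the internal state $\bar\rho\otimes\ketbra{b_0}{b_0}$, for a fixed $b_0$, the second components of its labels have the law of $\omega$. Its displacement at time $n$ is then within distance $2m$ of $n$ times the empirical measure above. The first claim follows from Theorem \ref{theo_main}, and the second from the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}.
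\end{proof}

\section{Open quantum random walks with internal space $\cc^2$}\label{section_C2}

For $\h=\cc^2$, the paper \cite{CP} distinguishes three situations according to the number of common eigenvectors of the $L_s$. We can now give the rate function in each of them. For a family of scalars $\alpha=(\alpha_s)_{s\in S}$, write
\[
\Lambda_\alpha(u)=\log\sum_{s\in S}|\alpha_s|^2\,\e^{\braket u{v_s}},
\]
with $\Lambda_\alpha=-\infty$ if $\alpha=0$. A star denotes the Legendre transform.

\begin{prop}\label{prop_C2}
Let $\h=\cc^2$.
\begin{enumerate}
\item If the $L_s$ have no common eigenvector, there is a single class $j$, and $I=I_j$ for every initial state.
\item Suppose that they have exactly one common eigenline $\cc e_1$, and write $L_s=\begin{pmatrix}\alpha_s&\gamma_s\\0&\beta_s\end{pmatrix}$ in an orthonormal basis $(e_1,e_2)$. Then $I=\Lambda_\alpha^*$ if $\bar\rho=\ketbra{e_1}{e_1}$, and $I=\big(\max(\Lambda_\alpha,\Lambda_\beta)\big)^*$ for every other $\bar\rho$.
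\item If they have two independent common eigenvectors, then $L_s=\mathrm{diag}(\alpha_s,\beta_s)$ in some orthonormal basis $(e_1,e_2)$. In that case $I=\Lambda^*_\alpha$ if $\bar\rho=\ketbra{e_1}{e_1}$, $I=\Lambda^*_\beta$ if $\bar\rho=\ketbra{e_2}{e_2}$, and $I=\min(\Lambda_\alpha^*,\Lambda_\beta^*)$ for every other $\bar\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
The first point is immediate. In the second, $\gamma\ne0$, so \eqref{eq_stochastic} gives $\sum_s|\beta_s|^2<1=\sum_s|\alpha_s|^2$, and the classes $\alpha$ and $\beta$ are distinct. The invariant subspaces are $\{0\}$, $\cc e_1$ and $\h$. If $\bar\rho=\ketbra{e_1}{e_1}$, then $\h_\xi=\cc e_1$ and only the class $\alpha$ occurs in chains. Otherwise $\h_\xi=\h$, and we have $T_\beta(\h)=\h$ and $T_\alpha(\h)=\cc e_1$. By Lemma \ref{lemma_chains}, $(\beta,\alpha)$ is a chain if $\beta\ne0$, and $(\alpha)$ is one in any case. The formula follows.

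In the third point, let $e_1,e_2$ be independent common unit eigenvectors, with eigenvalues $\alpha_s$ and $\beta_s$. By \eqref{eq_stochastic}, $\alpha$ and $\beta$ are unit vectors of $\cc^S$ and $\braket{e_1}{e_2}=\braket\alpha\beta\braket{e_1}{e_2}$. So either $e_1\perp e_2$, or $\alpha=\beta$ and all the $L_s$ are scalar. In both cases the $L_s$ are diagonal in an orthonormal basis, and $\N=\{0\}$. The chains are then the constant sequences formed by a class occurring in $\h_\xi$.
\end{proof}

\section{Examples}\label{section_examples}

\begin{example}
The last example of \cite{CP} is the walk on $\zz$ with steps $\pm1$ and
\[
L_+=\begin{pmatrix}\frac1{\sqrt2}&\frac1{2\sqrt2}\\[2pt]0&\frac{\sqrt3}2\end{pmatrix},\qquad
L_-=\begin{pmatrix}\frac1{\sqrt2}&-\frac1{2\sqrt2}\\[2pt]0&0\end{pmatrix}.
\]
It was given there to show the limits of the G\"artner--Ellis approach. We are in the second case of Proposition \ref{prop_C2}, with $\Lambda_\alpha(u)=\log\cosh u$ and $\Lambda_\beta(u)=u+\log\frac34$. These functions cross at $u=\frac12\log2$, where their slopes are $\frac13$ and $1$. For every $\bar\rho\ne\ketbra{e_1}{e_1}$, the full large deviation principle therefore holds, with
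\[
I(x)=\begin{cases}
\frac{1+x}2\log(1+x)+\frac{1-x}2\log(1-x)&\mbox{if }-1\le x\le\frac13,\\[3pt]
\frac{x+3}2\log2-\log3&\mbox{if }\frac13\le x\le1,\\[3pt]
+\infty&\mbox{otherwise.}
\end{cases}
\]
The points of the affine part are not exposed, so the G\"artner--Ellis theorem gives no lower bound near them. Theorem \ref{theo_path} shows how they are reached. For $\frac13<x<1$, the value $I(x)$ is the cost of the path that has speed $1$, in the transient block, until time $(3x-1)/2$, and speed $\frac13$, in the recurrent block, afterwards.
\end{example}

\begin{example}\label{ex_interference}
Let $V=\zz^2$ and $S=\{0,1,2\}$, with $v_0=(-1,-1)$, $v_1=(1,0)$ and $v_2=(0,1)$. In the canonical basis $(e_0,e_1,e_2)$ of $\cc^3$, and for $\varphi\in[0,2\pi)$, let
\[
L_0=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad
L_1=\frac12\begin{pmatrix}0&1&-1\\0&1&1\\0&0&0\end{pmatrix},\qquad
L_2=\frac12\begin{pmatrix}0&\sqrt2&0\\0&0&-\e^{\i\varphi}\\0&0&1\end{pmatrix}.
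\]
Relation \eqref{eq_stochastic} holds, because $L_1^*L_1=L_2^*L_2=\mathrm{diag}(0,\frac12,\frac12)$. We take $\bar\rho=\frac13\id$. The diagonal entries define three classes $0,1,2$, with
\[
\Lambda_0(u)=\braket u{v_0},\qquad\Lambda_k(u)=\braket u{v_k}-\log4\quad\mbox{for }k=1,2.
\]
The deformed map $\sigma\mapsto\sum_s\e^{\braket u{v_s}}L_s\sigma L_s^*$ is triangular, and its non-zero eigenvalues are the three numbers $\e^{\Lambda_k(u)}$, whatever the value of $\varphi$. In particular, $\ketbra{e_0}{e_0}$ is the only invariant state of $\L$.

We now find the invariant subspaces. A non-zero one contains a common eigenvector, since all the classes have dimension one. By \eqref{eq_stochastic} this vector has class $0$, so it lies in the range $\cc e_0$ of $L_0$. The invariant planes thus correspond to the common eigenvectors of the lower right $2\times2$ blocks of $L_1$ and $L_2$. The eigenvectors of the first block are $e_1$ and $e_1-e_2$. The second block preserves $\cc e_1$, and it preserves $\cc(e_1-e_2)$ only if $\varphi=0$.

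If $\varphi\ne0$, the only invariant plane is $W_1=\mathrm{span}(e_0,e_1)$. Then $T_2(\h)=\h$, $T_1(\h)=W_1$ and $T_0(W_1)=\cc e_0$, so $(2,1,0)$ is a chain. The function $I$ is finite on the whole triangle with vertices $v_0,v_1,v_2$, and in barycentric coordinates
\begin{equation}\label{eq_triangle}
I(t_0v_0+t_1v_1+t_2v_2)=(t_1+t_2)\log4 .
\end{equation}

If $\varphi=0$, the plane $W_2=\mathrm{span}(e_0,e_1-e_2)$ is invariant as well. Now $T_1(\h)=W_1$ has no block of class $2$, and $T_2(\h)=W_2$ has no block of class $1$. The sequences $(1,0)$ and $(2,0)$ are chains, but no chain contains both $1$ and $2$. Formula \eqref{eq_triangle} remains valid on the edges $[v_0,v_1]$ and $[v_0,v_2]$, and $I=+\infty$ everywhere else. The rate function is not convex, although the invariant state is unique.

The reason is visible in the amplitude $\braket{e_1}{L_1L_2e_2}=\frac14(1-\e^{\i\varphi})$. A walker who turns from direction $v_2$ to direction $v_1$ can pass from $e_2$ to $e_1$ during either of the two steps that form the turn, and for $\varphi=0$ these two possibilities cancel. Neither the moduli of the entries of the $L_s$ nor the spectra of the deformed maps depend on $\varphi$. These data therefore do not determine the rate function.
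\end{example}

\begin{thebibliography}{99}

\bibitem{AGS} S.~Attal, N.~Guillotin-Plantard and C.~Sabot. Central limit theorems for open quantum random walks and quantum measurement records. \emph{Ann. Henri Poincar\'e} 16 (2015), 15--43.

\bibitem{APSS} S.~Attal, F.~Petruccione, C.~Sabot and I.~Sinayskiy. Open quantum random walks. \emph{J. Stat. Phys.} 147 (2012), 832--852.

\bibitem{BN} B.~Baumgartner and H.~Narnhofer. The structures of state space concerning quantum dynamical semigroups. \emph{Rev. Math. Phys.} 24 (2012), 1250001.

\bibitem{Bur} D.~Yu.~Burago. Periodic metrics. \emph{Adv. Soviet Math.} 9 (1992), 205--210.

\bibitem{CGM} R.~Carbone, F.~Girotti and A.~Melchor Hernandez. On a generalized central limit theorem and large deviations for homogeneous open quantum walks. \emph{J. Stat. Phys.} 188 (2022). arXiv:2107.03935.

\bibitem{CP} R.~Carbone and Y.~Pautrat. Homogeneous open quantum random walks on a lattice. \emph{J. Stat. Phys.} 160 (2015), 1125--1153. arXiv:1408.1113.

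\bibitem{Csi} I.~Csisz\'ar. The method of types. \emph{IEEE Trans. Inform. Theory} 44 (1998), 2505--2523.

\bibitem{CJPS} N.~Cuneo, V.~Jak\v{s}i\'c, C.-A.~Pillet and A.~Shirikyan. Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces. \emph{Rev. Math. Phys.} 31 (2019). arXiv:1712.09038.

\bibitem{CR} C.~W.~Curtis and I.~Reiner. \emph{Representation Theory of Finite Groups and Associative Algebras}. Interscience, 1962.

\bibitem{Dau} L.~Daures. Large deviations for possibly reducible Markov chains on discrete state spaces. arXiv:2507.11166.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{Din} I.~H.~Dinwoodie. Identifying a large deviation rate function. \emph{Ann. Probab.} 21 (1993), 216--231.

\bibitem{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn. Spectral properties of positive maps on $C^*$-algebras. \emph{J. London Math. Soc.} (2) 17 (1978), 345--355.

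\bibitem{Feng} D.-J.~Feng. Lyapunov exponents for products of matrices and multifractal analysis. Part II: General matrices. \emph{Israel J. Math.} 170 (2009), 355--394.

\bibitem{FK} D.-J.~Feng and A.~K\"aenm\"aki. Equilibrium states of the pressure function for products of matrices. \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 699--708.

\bibitem{GI} D.~Gabrielli and F.~Iacovissi. Large deviations and the matrix product ansatz. arXiv:2601.11820.

\bibitem{GZ} A.~Giambruno and M.~Zaicev. On codimension growth of finitely generated associative algebras. \emph{Adv. Math.} 140 (1998), 145--155.

\bibitem{GWSL} J.~Gu, H.~Wang, S.~Su and F.~Liu. Large deviation functions of open quantum systems with strong symmetries. arXiv:2605.06244.

\bibitem{HY} M.~Hayashi and Y.~Yoshida. Asymptotic and non-asymptotic analysis for hidden Markovian process with quantum hidden system. arXiv:1801.09158.

\bibitem{HMO} F.~Hiai, M.~Mosonyi and T.~Ogawa. Large deviations and Chernoff bound for certain correlated states on a spin chain. \emph{J. Math. Phys.} 48 (2007), 123301.

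\bibitem{HR} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.

\bibitem{vHG} M.~van Horssen and M.~Gu\c{t}\u{a}. Sanov and central limit theorems for output statistics of quantum Markov chains. \emph{J. Math. Phys.} 56 (2015), 022109.

\bibitem{JW} Y.~Jiang and L.~Wu. Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures. \emph{Acta Math. Sin. (Engl. Ser.)} 21 (2005), 1377--1390.

\end{thebibliography}

\end{document}
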